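\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal R}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Jsharp}{J^{\sharp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\fl}{fl}

\title{Instanton homology for webs,\\ and flows in an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

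\begin{abstract}
We deform the $\SU(2)$ instanton homology of a web in $S^3$ by giving each
edge its own variable. For every spatial web, the deformed homology counts
flows with values in an elliptic curve. Allowing the holonomy to vary, we
deduce that the complement of a bridgeless web has an $\SO(3)$ representation
in which all meridians rotate by any prescribed angle. At the angle $\pi$ we
obtain a sharp lower bound for the undeformed homology. This gives the
Kronheimer--Mrowka non-vanishing theorem for bridgeless webs, without sutured
manifolds.
\end{abstract}

\section{Introduction}

\subsection{Statement of results}

A \emph{web} is a trivalent graph embedded in $S^3$. Circles without vertices
are allowed, and count as edges. A web is \emph{bridgeless} if each edge lies
on a cycle.

Kronheimer and Mrowka \cite{KMweb} attached to a web $K$ a vector space
$\Jsharp(K)$ over $\F=\Z/2$. Using Gabai's sutured hierarchies, they proved
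that it is non-zero unless some sphere meets $K$ transversely in one point. In
\cite{KMdef} they deformed $\Jsharp$ by placing variables on the edges of an
auxiliary theta graph, and showed that the deformed rank counts Tait colorings
when $K$ is planar. Their approach to the four-color theorem thus has a
non-vanishing theorem for one group and a calculation of another. The
calculation is governed by the Laurent polynomial
\begin{equation}\label{eq:P}
 P(a,b,c)=abc+\frac{a}{bc}+\frac{b}{ca}+\frac{c}{ab}.
\end{equation}
In this paper we place a variable on every edge of $K$ itself. The resulting
deformation can be calculated for all spatial webs, and the calculation
implies non-vanishing.

Let $\kk$ be an algebraically closed field of characteristic $2$. Let $K$ have
at least one vertex, and give each edge a weight $T_e\in\kk^{\times}$. Write
$P_v$ for the value of $P$ on the three weights at a vertex $v$. We construct
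an $\SU(2)$ instanton complex whose differential satisfies
$\partial^2=\sum_vP_v$. When this sum vanishes, we have a homology group
$I(K;T)$. If $K$ is connected, this group is zero unless all the $P_v$ are
equal (Lemma~\ref{lem:eta}). When their common value is $p^2\ne0$, the answer
involves the elliptic curve
\begin{equation}\label{eq:E}
 E_p:\qquad y^2+pxy=x^3+x.
\end{equation}
A \emph{flow} in an abelian group assigns a group element to each oriented
edge, changing sign with the orientation, so that the sum at each vertex is
zero.

\begin{theorem}\label{thm:count}
Let $K\subset S^3$ be any web with $n>0$ vertices, and suppose that
$P_v=p^2\ne0$ for all $v$. Then
\[
 \dim I(K;T)=2^{n/2-2}\cdot\#\{\,\text{flows $\varphi$ in $E_p$ with
 $x(\varphi(e))=T_e^{-1}$ for all $e$}\,\}.
\]
\end{theorem}

In particular, the dimension does not depend on the embedding. For connected
$K$ it is either $0$ or $2^{b_1(K)-2}$. The curve $E_p$ contains $\Z/m$ for
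every odd $m$, so finite sums of these dimensions count nowhere-zero
$\Z/m$-flows, and hence $m$-colorings of planar maps.

Setting all $T_e=1$ gives the undeformed group $I(K)$. This is the instanton
homology of \cite{KMweb}, with the whole of $S^3$ as marking region.

\begin{corollary}\label{cor:bound}
If $K$ is bridgeless and has a vertex, then $\dim I(K)\ge2^{b_1(K)-2}$. The
bound is attained for every $b_1\ge2$. Consequently $\Jsharp(K)\ne0$ for every
bridgeless web.
\end{corollary}

The non-vanishing theorem of \cite{KMweb} produces representations in which
all meridians are half-turns. Our method applies to other angles as well.

\begin{theorem}\label{thm:reps}
Let $K\subset S^3$ be a web, with a number $\alpha_e\in(0,1/4]$ on each edge.
Suppose that every edge $e$ lies on a cycle whose edges $e'$ all have
$\alpha_{e'}\ge\alpha_e$. Then there is a representation
$\pi_1(S^3\setminus K)\to\SU(2)$ in which the meridian of each edge $e$ has
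eigenvalues $\exp(\pm2\pi i\alpha_e)$.
\end{theorem}

In $\SO(3)$, these meridians are rotations by $4\pi\alpha_e$. Taking all the
angles equal gives a characterization.

\begin{corollary}\label{cor:bridge}
A web is bridgeless if and only if, for every $\alpha\in(0,1/4]$, it has such
a representation with all $\alpha_e=\alpha$.
\end{corollary}

As the angles tend to zero, these representations linearize to flows in $\R^3$
with prescribed lengths (Section~\ref{sec:small}). For equal lengths, these
are the unit vector flows predicted by Jain \cite{Jain,HMM}. So
Theorem~\ref{thm:reps} is a non-abelian statement, with Jain's flows at one end
of its range and the representations of \cite{KMweb} at the other.

\subsection{Ingredients of the proof}

Four instantons can bubble off at a vertex. In \cite{KMweb} their
contributions to $\partial^2$ cancel modulo $2$. With a variable on each edge
they add up to $P_v$, and the Floer complex becomes a matrix factorization.
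For a web with only two generators, we can then find the differential by
factoring a polynomial.

The equation $P(a,b,c)=p^2$ turns out to be the addition law of $E_p$. Duality
converts the calculations for a few small webs into local relations, valid in
any web. The number of flows satisfies the same relations, and they determine
it.

For Theorem~\ref{thm:reps}, we replace each vertex by a small triangle whose
edges have traceless holonomy. The result is an orbifold with dihedral
isotropy groups. Its Floer complex is defined over a non-archimedean field,
and the angles are recorded by the valuations of the weights. We find a flow
with the required valuations using Tate's uniformization of $E_p$.

\subsection{Remarks}

We do not prove the four-color theorem. Tait colorings are flows in
$\Z/2\times\Z/2$, and the flows in Theorem~\ref{thm:count} avoid points of
order two. Also, the non-vanishing theorem of \cite{KMweb} covers some
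non-planar webs with bridges, to which Corollary~\ref{cor:bound} does not
apply.

The closest earlier work is \cite{KMdef}, from which we take the edge
variables and the polynomial $P$. The union of a theta graph and a link is
treated in \cite{KMBN}. Other deformations that count Tait colorings of planar
webs appear in \cite{KR,KMsu3}. The sum $\sum P_v$ is the graph potential of
\cite{BGM}, and the factorization \eqref{eq:factor} is a form of the mutation
identity found there. Lemma~\ref{lem:addition} is an instance of Semaev's
summation polynomials \cite{Semaev}. Differentiating a curved differential, and
letting valuations locate non-monotone objects, are familiar ideas in
Lagrangian Floer theory \cite{Cho,FOOO}. Our category of tangles follows
\cite{Khovanov}, and the fusion move is the inverse of the unzipping in
\cite{Thurston}.

We take from the literature the general analysis of instanton homology:
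holonomy perturbations, Uhlenbeck compactness and gluing
\cite{Donaldson,KMknot,KMweb}. The isotropy groups in \cite{KMweb} have exponent
two. Cyclic isotropy with Novikov coefficients is treated in
\cite{Echeverria,Imori}. These arguments are equivariant versions of the smooth
ones. They depend on the isotropy groups through the stabilizers of connections
and the list of bubbles, and we determine both in the next section.

\section{Instanton homology with a weight on each edge}

\subsection{Orbifolds and connections}

Give each edge of a web a rational \emph{parameter} $\alpha_e\in(0,1/2)$. Call
an edge \emph{traceless} if $\alpha_e=1/4$. Whenever we use gauge theory, we
require that
\begin{equation}\label{eq:allowed}
 \text{at least two of the three half-edges at each vertex are traceless.}
\end{equation}
Let $N_e$ be the least positive integer with $2\alpha_eN_e\in\Z$. Make $S^3$
into an orbifold with isotropy $\Z/N_e$ along $e$. A vertex has orders
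$(2,2,N)$, and is modeled on the quotient of $\R^3$ by the dihedral group
$D_N\subset\SO(3)$ of order $2N$.

A \emph{connection} will mean an orbifold $\SO(3)$ connection together with a
lift to $\SU(2)$ away from the singular set. We require the limiting holonomy
about $e$ to have eigenvalues $\exp(\pm2\pi i\alpha_e)$, and we divide by
$\SU(2)$ gauge transformations. At a vertex, the three meridian holonomies have
product $1$. They are unique up to conjugacy and generate a non-abelian group.
So if there is a vertex, every connection has stabilizer $\pm1$.

Our four-dimensional orbifolds are locally products of these models with $\R$.
The singular set consists of two-dimensional \emph{facets} meeting along
\emph{seams}; there are no tetrahedral points. A local orientation of a facet
$F$ orients its meridian. The meridian holonomy is then $\exp(2\pi\alpha_Fu)$
for a unit vector $u$ in the $\SO(3)$ bundle. Reversing the orientation of $F$
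reverses $u$, and so reverses the orientation of the plane bundle $u^{\perp}$.
The Euler form of $u^\perp$ can therefore be integrated over $F$. We call the
integral $\nu_F(A)$, leaving one overall sign convention to
Lemma~\ref{lem:bubbles}. We write $\kappa(A)$ for the topological action, the
Chern--Weil integral for $c_2$.

Both $\kappa$ and $\nu_F$ are additive under gluing. Along a seam, $u^\perp$
has a parallel unit section, supplied by the axis of another meridian. So
$\nu_F$, like $\kappa$, is unchanged by deformations of $A$ that fix its limits
on the ends. On a cylinder, $\nu_e$ is the variation of a circle-valued function
$h_e$ on the space of connections, as in \cite[Section 3]{KMdef}.

\subsection{Bubbles}

A bubble at a point with isotropy group $H$ is a non-flat $H$-equivariant
instanton on $\R^4$, framed at infinity. The fixed set of $H$ in $S^4$ is
connected, so bubbling does not alter the isotropy representation. The framed
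moduli spaces are regular, because those on the round $S^4$ are. We call their
dimension the \emph{index} of the bubble. By excision, the index lost in an
Uhlenbeck limit is the sum of the indices of the bubbles.

\begin{lemma}\label{lem:bubbles}
Every bubble has index at least $2$, and at least $4$ if it is not on a seam.
Let the facets $a,b,e$ at a seam have parameters $1/4,1/4,\alpha$. Up to
translation and dilation, there are exactly four bubbles of index $2$ on this
seam. Their invariants $(\kappa;\nu_a,\nu_b,\nu_e)$ are
\begin{gather*}
 (\alpha;\,1,-1,-1),\qquad(\alpha;\,-1,1,-1),\\
 (\tfrac12-\alpha;\,1,1,1),\qquad(\tfrac12-\alpha;\,-1,-1,1).
\end{gather*}
\end{lemma}

For $\alpha=1/4$ this is the calculation behind $P$ in
\cite[Section 4]{KMdef}. That case is all that Theorem~\ref{thm:count} needs.

\begin{proof}
At a smooth point the index is a positive multiple of $8$. At a point of a
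facet, a bubble is a singular instanton on $(S^4,S^2)$, with instanton number
$k$ and monopole number $l$. By the formulae of \cite{KMsurf}, its action is
$k+2\alpha l$ and its framed moduli space has dimension $8k+4l$. This is
positive, because dilations act non-trivially. So it is at least $4$.

At a seam, write $\R^4=\C^2$. The group $D_N$ is generated by $\Z/N$, rotating
the second coordinate, and complex conjugation $\iota$. The framed
$\Z/N$-equivariant instantons form a complex manifold, on which $\iota$ acts
antiholomorphically. The $D_N$-equivariant instantons are its real points, so
their index is $4k+2l\ge2$.

Suppose equality holds. The unframed $\Z/N$-equivariant moduli space is then
three-dimensional. It carries an action of the seven-dimensional group
$\SO^+(3,1)\times S^1$ of conformal maps preserving $S^2$. Stabilizers are
compact, since they preserve the curvature density. So our instanton is
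invariant under a maximal compact subgroup $\SO(3)\times S^1$.

Identify $S^4\setminus S^2$ conformally with $H^3\times S^1$. By \cite{Atiyah},
an $S^1$-invariant instanton is a monopole on $H^3$. If its charge is $j$, and
$S^1$ rotates the fibers over $S^2$ with weight $m>0$, then its instanton number
is $mj$ and it moves in a family of dimension $4j-1$. For $j=1$ there is just
one monopole of each weight, up to isometries of $H^3$. In our case $j=1$, so
$l=\pm1$, and $(k,l)$ is $(0,1)$ or $(1,-1)$. The action on the quotient by
$D_N$ is $\kappa=m/2N$, and equals $\alpha$ or $1/2-\alpha$ respectively.

This monopole has the usual spherically symmetric form: the bundle is the
trivial $\R^3$ bundle with the standard action of $\SO(3)$, and the Higgs field
is radial. The involution $\iota$ conjugates $S^1$ and reflects $H^3$ in a plane
$\Pi$. It preserves the monopole exactly when the center lies on $\Pi$, and it
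then acts on $\R^3$ as the half-turn about the unit normal $\mathbf n$ to
$\Pi$. Translation and dilation act transitively on $\Pi$.

Choosing a framing is the same as choosing an $\SU(2)$ lift with the correct
parameters. The facets $a$ and $b$ are $\Pi\times\{0\}$ and
$\Pi\times\{\pi/N\}$. Orient both by one orientation of $\Pi$, so that they
induce the same orientation on the seam. The four lifts of the monopole have
meridian holonomies $\epsilon_a\mathbf n$ and $\epsilon_b\mathbf n$, viewed as
unit quaternions, with arbitrary signs. On both facets the plane bundle is
$\mathbf n^\perp$. Its parallel section along the seam is the radial vector,
which has winding number one. Hence
$(\nu_a,\nu_b)=\pm(\epsilon_a,\epsilon_b)$.

Near the seam, parallel transport from $b$ to $a$ is rotation by
$m\pi/N=2\pi\kappa$ about the radial direction. The three meridians have
product $1$, so the meridian of $e$ has holonomy
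\[
 -\epsilon_a\epsilon_b\exp(2\pi\kappa\,\mathbf r).
\]
Here $\mathbf r$ is a unit radial vector whose sign does not depend on $m$ or
$N$. If $\epsilon_a\epsilon_b=-1$, this holonomy has parameter $\kappa$ and
axis $\mathbf r$. If $\epsilon_a\epsilon_b=1$, it has parameter $1/2-\kappa$
and axis $-\mathbf r$. Finally, $e$ is a hemisphere of $S^2$ and
$\mathbf r^\perp$ is its tangent bundle. So $\nu_e=\pm1$, with opposite signs in
the two cases. We fix the overall sign of $\nu$ by taking $\nu_e=-1$ in the
first case.
\end{proof}

\subsection{The complex}

Enlarging $\kk$ changes neither side of Theorem~\ref{thm:count}, so we take
$\kk$ to be uncountable. Let $\Lambda=\kk((t^{\R}))$ be the field of Hahn
series. It is algebraically closed, and complete for the valuation with
$\val t=1$. The group $U$ of elements of valuation zero is divisible. For each
$z\in U$, fix a homomorphism $\R\to U$, written $s\mapsto z^s$, extending the
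integer powers.

\begin{definition}
A \emph{weighted web} is a web with at least one vertex, together with weights
$T_e\in\Lambda^\times$, such that the numbers
\[
 \alpha_e=1/4-\val T_e
\]
are rational, lie in $(0,1/2)$, and satisfy \eqref{eq:allowed}. It is
\emph{balanced} if there is a $p\ne0$ with $P_v=p^2$ for all $v$.
\end{definition}

Write $T_e=t^{1/4-\alpha_e}z_e$, with $z_e\in U$. Choose a metric, and a
holonomy perturbation supported away from the vertices, so that the critical
points of the Chern--Simons functional are non-degenerate and the moduli spaces
of trajectories are regular. Let $C(K)$ be the $\Lambda$-vector space spanned
by the critical points. Define $\partial$ by counting each trajectory $A$ of
index $1$, modulo translation, with the coefficient
\begin{equation}\label{eq:weight}
 t^{\kappa(A)}\prod_Fz_F^{\nu_F(A)}.
\end{equation}
By Lemma~\ref{lem:bubbles}, moduli spaces of dimension at most $1$ have no
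bubbling. So only finitely many of these trajectories have $\kappa$ below a
given bound, and the sum converges.

\begin{proposition}\label{prop:square}
We have $\partial^2=W\cdot\mathrm{id}$, where $W=t^{1/4}\sum_vP_v$. The
diagonal entries of $\partial$ are zero.
\end{proposition}

\begin{proof}
Count the ends of the moduli spaces of index $2$, modulo translation. Broken
trajectories give $\partial^2$. By Lemma~\ref{lem:bubbles}, the only other
limits are constant trajectories with one bubble of index $2$ on a seam
$\R\times v$. Both pieces are regular, and the critical point has stabilizer
$\pm1$. So gluing gives one end for each of the four bubbles, as in
\cite[Section 2.6]{KMweb}. In the notation of the lemma, their total
coefficient is
\[
 t^{\alpha}z_e^{-1}\Bigl(\frac{z_a}{z_b}+\frac{z_b}{z_a}\Bigr)
 +t^{1/2-\alpha}z_e\Bigl(z_az_b+\frac1{z_az_b}\Bigr)=t^{1/4}P_v.
\]

For the second claim, we show that every gauge transformation $g$ has even
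spectral flow. At each vertex $g=\pm1$, and along each edge $g$ lies in a circle
subgroup. So $g^2$ has an integer degree on each edge. Since $\SU(2)$ is
$2$-connected, $g^2$ is homotopic to a product of transformations supported in
balls that meet $K$ in at most one trivial arc. By excision, each of these has
spectral flow of the form $8k+4l$. The spectral flow of $g^2$ is therefore
divisible by $4$.
\end{proof}

The number of vertices is even, so $W=0$ for a balanced web. Whenever $W=0$, we
write $I(K;T)$ for the homology. If there are no flat connections, then no
perturbation is needed and $I(K;T)=0$.

We also need to treat the $z_e$ as variables. Rescale each generator $\beta$ by
$\prod z_e^{h_e(\beta)}$, using real lifts of the $h_e(\beta)$. The exponents in
$\partial$ become integers. Its entries then lie in the ring $\cR$ of Laurent
series in the $z_e$ whose coefficients tend to zero in $\Lambda$.
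Proposition~\ref{prop:square} holds over $\cR$.

If all edges are traceless, the index of a loop is $8\kappa$. The powers of $t$
can then be removed by rescaling the generators and multiplying $\partial$ by a
scalar, and the entries lie in $\F[T_e^{\pm1}]$. This is the complex of the
introduction. At $T_e=1$ it is the marked complex of \cite{KMweb}.

\subsection{Functoriality}

Fix $p\ne0$ and a finite set of weighted points on $S^2$. A \emph{tangle} is a
weighted trivalent graph in $B^3$ with these endpoints, such that $P_v=p^2$ at
every vertex. Reversing the orientation of one ball, we can glue two tangles
$\sigma$ and $\tau$ to form a web $\bar\sigma\tau$. If this has a vertex, put
\[
 \Hom(\sigma,\tau)=I(\bar\sigma\tau;T).
\]

\begin{proposition}\label{prop:category}
The tangles that contain a vertex are the objects of a $\Lambda$-linear category
with these morphism spaces. There are traces $\tr:\End(\sigma)\to\Lambda$ such
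that $\tr(wu)=\tr(uw)$ is a perfect pairing between $\Hom(\sigma,\tau)$ and
$\Hom(\tau,\sigma)$. Every tangle $\xi$, with or without a vertex, defines a
linear functor $\Hom(\xi,-)$.
\end{proposition}

\begin{proof}
Given tangles $\sigma_1,\dots,\sigma_j$, take the product of a $2j$-gon with the
orbifold sphere. Attach the products $[0,1]\times(B^3,\sigma_i)$ along
alternate sides. The result is an orbifold whose boundary components are the
webs $\bar\sigma_i\sigma_{i+1}$, in cyclic order. Its facets inherit weights.
Suppose that each boundary web has a vertex. Add cylindrical ends, and count
solutions of index $0$ with the coefficients \eqref{eq:weight}.

The usual arguments show that these counts are chain maps, that they are
independent of choices up to homotopy, and that they compose when two orbifolds
are glued along one boundary component. These arguments use only moduli spaces
of dimension at most $1$, so there is no bubbling. The coefficients
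\eqref{eq:weight} are constant on components and multiplicative under gluing,
and the sums converge as before.

The case $j=3$ gives composition, and $j=4$ gives associativity. The case $j=1$
gives the identity element and the trace. For $j=2$ the orbifold is a cylinder.
Viewed with one incoming end, it induces the identity map. Viewed with two, it
induces the pairing between a complex and its dual. Capping one end of the case
$j=3$ by the case $j=1$ gives this cylinder, which proves the claims about
identities and traces.
\end{proof}

We adjoin direct sums and images of idempotents to this category. The traces and
the functors extend. An isomorphism between sums of tangles gives a relation
between the homologies of any webs that contain them.

\begin{lemma}\label{lem:summand}
If $\End(S)=\Lambda$ and $\dim\Hom(S,\tau)=d$, then $S^{\oplus d}$ is a summand
of $\tau$.
\end{lemma}

\begin{proof}
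Composition $\Hom(\tau,S)\otimes\Hom(S,\tau)\to\End(S)$ is a perfect pairing.
Dual bases give maps $S^{\oplus d}\to\tau\to S^{\oplus d}$ whose composite is
the identity.
\end{proof}

\subsection{The edge operators}

Let $D_e=z_e\,d/dz_e$, and let $\eta_e$ be the matrix obtained by applying $D_e$
to the entries of $\partial$. We use this only for edges with two distinct
endpoints.

\begin{lemma}\label{lem:eta}
Let $e$ join $v$ to $w$. If $W=0$ and $P_v\ne P_w$, then $I(K;T)=0$. If $K$ is
balanced, then $\eta_e$ acts on $I(K;T)$, and has the following properties.
\begin{enumerate}
\item If $e$ and $e'$ share exactly one vertex, then
$\eta_e\eta_{e'}+\eta_{e'}\eta_e=t^{1/4}p^2$.
\item If $e$ lies entirely inside a tangle $\tau$, then $\eta_e$ acts on
$\Hom(\xi,\tau)$, and likewise on $\Hom(\tau,\xi)$, by composition with an
element of $\End(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
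All the exponents in $P$ are odd, so $D_eP_v=P_v$. Differentiating
$\partial^2=W$ gives
\[
 \eta_e\partial+\partial\eta_e=t^{1/4}(P_v+P_w).
\]
This proves the first two claims. Differentiating again shows that
$\eta_e\eta_{e'}+\eta_{e'}\eta_e$ is homotopic to $D_{e'}D_eW=t^{1/4}p^2$.

For the last claim, consider the chain map $\mu$ defined by the tangles
$(\xi,\tau,\tau)$. In the last copy of $\tau$, the strip $[0,1]\times e$ is a
facet by itself. The identity $\partial\mu=\mu(\partial\otimes1+1\otimes\partial)$
holds for all values of the variable on this facet, since its proof does not
use $W=0$. After our rescaling, this variable has integer exponents in $\mu$.
Differentiating gives $\eta_e\mu(u,w)=\mu(u,\eta_ew)$ on homology. Now take $w$
to be the identity. The other side is symmetric.
\end{proof}

In characteristic $2$, the expression in (1) is also the commutator. So $\eta_e$
and $\eta_{e'}$ have no common eigenvector.

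\section{The elliptic curve, and some small webs}

\subsection{The addition law}

The curve \eqref{eq:E} has discriminant $p^4$ and $j$-invariant $p^8$. Negation
is $(x,y)\mapsto(x,y+px)$, so the only point of order two is $(0,0)$. For a
point $g$ with $2g\ne0$, put $T(g)=1/x(g)$. Every non-zero weight is $T(g)$ for
exactly two points $\pm g$, which we call its \emph{labels}.

\begin{lemma}\label{lem:addition}
We have $P(T_1,T_2,T_3)=p^2$ if and only if the $T_i$ have labels with
$g_1+g_2+g_3=0$. This triple of labels is unique up to an overall sign.
Translation by $(0,0)$ replaces $T$ by $T^{-1}$.
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $x_i=1/T_i$. Then
$P(T_1,T_2,T_3)=(1+s_2)^2/s_3$. The line $y=\lambda x+\mu$ meets $E_p$ where
\[
 x^3+(\lambda^2+p\lambda)x^2+(1+p\mu)x+\mu^2=0.
\]
We can choose $\lambda$ and $\mu$ to make the roots $x_1,x_2,x_3$ exactly when
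$(1+s_2)^2=p^2s_3$. Changing one or two signs in a triple with sum zero cannot
give another such triple, since no $2g_i$ vanishes. Taking $\mu=0$ proves the
last claim.
\end{proof}

\subsection{Representation varieties}

A \emph{bigon} is the planar tangle formed by two vertices joined by two edges,
with one further edge, a \emph{leg}, at each vertex. \emph{Inserting a bigon} in
an edge means replacing an arc by a bigon whose legs both have the weight of
that edge.

\begin{lemma}\label{lem:generators}
A web obtained from the planar theta graph by inserting $j$ bigons has a complex
with $2^j$ generators. The split union of a planar theta graph and an unknot has
a complex with two generators. So does the planar tetrahedron.
\end{lemma}

\begin{proof}
For a connected planar web, use the Dehn presentation. A representation assigns
a point of $\SU(2)=S^3$ to each face, so that faces sharing an edge $e$ are at
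distance $2\pi\alpha_e$. Conjugacy classes of representations are such
configurations modulo $\SO(4)$. By \eqref{eq:allowed}, the three points at a
vertex are linearly independent.

For the theta graph there is one configuration, and it is infinitesimally rigid.
Inserting a bigon adds one point, lying on two spheres that meet transversely in
a circle. The representation variety is therefore an iterated circle bundle, and
is non-degenerate in the Morse--Bott sense. It has a Morse function with $2^j$
critical points, and a small perturbation has just these critical points. Adding
a split unknot to the theta graph gives a non-degenerate $2$-sphere, the
conjugacy class of the new meridian.

In the tetrahedron, \eqref{eq:allowed} forces all edges outside some opposite
pair to be traceless. The four points form two pairs, spanning orthogonal planes.
So there is one configuration modulo $O(4)$, and there are two modulo $\SO(4)$.
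They are non-degenerate because the four points are linearly independent.
\end{proof}

In particular, the homology of the theta graph is one-dimensional.

\subsection{The case of two bigons}

For non-zero $F\in\cR$, let $\bar F\in\kk[z_e^{\pm1}]$ be the coefficient of the
lowest power of $t$. This \emph{leading term} is multiplicative, and $F$ is a
unit exactly when $\bar F$ is a monomial.

If $\bar F$ is irreducible, then $F$ is prime. Indeed, ideals in $\cR$ are
strictly closed \cite[5.2.7]{BGR}, meaning that each non-zero coset of $(F)$ has
a representative of largest valuation. The leading term of that representative
is not divisible by $\bar F$. So the product of two such representatives is not
divisible by $F$.

Let $D$ be the planar web made of two bigons, joined by two edges $e$ and $e'$.

\begin{proposition}\label{prop:D}
If $D$ is balanced, then $I(D;T)$ has dimension $2$ when $T_e=T_{e'}$, and is
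zero otherwise.
\end{proposition}

\begin{proof}
If $\alpha_e\ne\alpha_{e'}$ there are no flat connections, because $e$ and $e'$
separate the same two faces. Otherwise the representation variety is a circle.
The differential has two off-diagonal entries $A,B\in\cR$, with $AB=W$. Writing
$a,b$ and $c,d$ for the weights on the two bigons, we have
\[
 W=t^{1/4}(T_e+T_{e'})\,Q,\qquad Q=X+\frac{Y}{T_eT_{e'}},
\]
where
\[
 X=ab+\frac1{ab}+cd+\frac1{cd},\qquad
 Y=\frac ab+\frac ba+\frac cd+\frac dc.
\]

For a small perturbation, the leading term of one entry, say $A$, comes from the
two Morse trajectories on the circle. They differ by the loop that runs once
around it. To describe this loop, take a sphere separating the bigons and meeting
$e$ and $e'$ once each. Rotate the connection on one side through a full turn
about the axis of the holonomy on that sphere. If $e$ and $e'$ are oriented to
cross the sphere in the same direction, their meridians are inverse to each
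other. So the loop has $\nu_e=-\nu_{e'}=\pm1$, while $\kappa$ and the other
$\nu$'s vanish. Hence $\bar A$ is a monomial times $z_e+z_{e'}$.

It follows that $\bar B$ is a monomial times $\bar Q$, which is not divisible by
$z_e+z_{e'}$. The prime $z_e+z_{e'}$ therefore divides $A$, and the quotient is a
unit. So, up to units, $A=T_e+T_{e'}$ and $B=Q$. At balanced weights with
$T_e=T_{e'}$, we have
\[
 T_eQ=P(a,b,T_e)+P(c,d,T_e)=0.\qedhere
\]
\end{proof}

\section{Local relations}

For a balanced web with $n$ vertices, put
\[
 \delta(K)=2^{2-n/2}\dim I(K;T).
\]
Let $\fl(K)$ be the number of flows $\varphi$ in $E_p$ with $T(\varphi(e))=T_e$
for all $e$. Both numbers are $2$ for a planar theta graph. We show that they
obey the same three relations. In each relation, all the webs are assumed to be
weighted webs, balanced with the same $p$.

\subsection{Bigons}

\begin{proposition}\label{prop:bigon}
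If $K$ contains a bigon whose legs have different weights, then
$\delta(K)=\fl(K)=0$. Inserting a bigon in an edge that ends at a vertex changes
neither $\delta$ nor $\fl$.
\end{proposition}

\begin{proof}
A flow takes the same value on both legs of a bigon. By
Lemma~\ref{lem:addition}, this value determines the flow inside. This proves the
claims about $\fl$.

If $\beta$ is a bigon with different weights on its legs, then
$\End(\beta)=0$ by Proposition~\ref{prop:D}. So $\beta$ is the zero object.

For the last claim, slide the bigon close to the vertex. Let $\sigma$ be the
tripod at that vertex, and let $\tau$ be the tripod with the bigon on one leg.
Then $\End(\sigma)=\Lambda$. The web $\bar\sigma\tau$ is $D$, so
$\dim\Hom(\sigma,\tau)=2$. By Lemma~\ref{lem:summand}, $\sigma\oplus\sigma$ is a
summand of $\tau$. But $\dim\End(\tau)\le4$ by Lemma~\ref{lem:generators}, so
$\tau\cong\sigma\oplus\sigma$. Thus the dimension doubles, while $n$ increases
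by two.
\end{proof}

\subsection{Fusion}

Suppose that a ball meets $K$ in two parallel arcs, with weights $a=T(g)$ and
$b=T(g')$. To \emph{fuse} them, let them merge at one vertex into a new edge,
which splits at a second vertex into arcs of weights $a$ and $b$ again. The
weight $c$ of the new edge must satisfy $P(a,b,c)=p^2$, that is,
\begin{equation}\label{eq:quadratic}
 (1+ab)^2c^2+p^2ab\,c+(a+b)^2=0.
\end{equation}
If neither of $g\pm g'$ is $2$-torsion, this equation has the two distinct roots
$T(g\pm g')$. Call the resulting webs $K_\pm$.

\begin{proposition}\label{prop:fusion}
Suppose that $K_+$ and $K_-$ are both defined, and that at least one of the two
arcs lies on an edge ending at a vertex. Then
\[
 \delta(K)=\delta(K_+)+\delta(K_-),\qquad\fl(K)=\fl(K_+)+\fl(K_-).
\]
\end{proposition}

\begin{proof}
A flow on $K$ gives a flow on exactly one of $K_\pm$. Every flow on $K_\pm$
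arises in this way, because its value on the new edge determines the adjacent
values.

Enlarge the ball along one of the four strands leaving it, until it contains
exactly one vertex. It now meets $K$ in a tangle $\sigma$ consisting of a tripod
and a separate arc. It meets $K_\pm$ in a tree $\tau_\pm$ with three vertices and
two inner edges. We have the following four facts.
\begin{enumerate}
\item The web $\bar\sigma\sigma$ is a theta graph and an unknot, so
$\dim\End(\sigma)\le2$.
\item The web $\bar\sigma\tau_\pm$ is $D$, with equal weights on the two joining
edges. So $\dim\Hom(\sigma,\tau_\pm)=2$.
\item The web $\bar\tau_\pm\tau_\pm$ is a theta graph with two bigons inserted,
so $\dim\End(\tau_\pm)\le4$.
\item The web $\bar\tau_-\tau_+$ contains a bigon whose legs carry the two
different roots of \eqref{eq:quadratic}. So $\Hom(\tau_-,\tau_+)=0$.
\end{enumerate}

By Lemma~\ref{lem:eta}, the two inner edges give elements of $\End(\tau_\pm)$
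that act on $\Hom(\sigma,\tau_\pm)$ with no common eigenvector. By Burnside's
theorem, these operators generate the algebra of $2\times2$ matrices. In view
of (3), $\End(\tau_\pm)$ is this matrix algebra. Therefore
\[
 \tau_\pm\cong S_\pm\oplus S_\pm,\qquad\End(S_\pm)=\Lambda,\qquad
 \dim\Hom(S_\pm,\sigma)=1.
\]
Lemma~\ref{lem:summand} splits off $S_+$ from $\sigma$. By (4), it then splits
off $S_-$ from the complement. By (1), nothing remains. Thus
$\sigma\oplus\sigma\cong\tau_+\oplus\tau_-$, which is the relation for $\delta$.
\end{proof}

\subsection{The case of the tetrahedron}

\begin{proposition}\label{prop:tetra}
If a balanced planar tetrahedron has $\fl\ne0$, then its homology has
dimension $2$.
\end{proposition}

\begin{proof}
Name the weights so that the vertices are $(a,b,e)$, $(c,d,e)$, $(a,d,f)$ and
$(b,c,f)$, with $a,b,c,d$ traceless. Expanding the product verifies that
\begin{equation}\label{eq:factor}
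 W=\frac{t^{1/4}F_1F_2}{abcdef},\qquad
 \begin{aligned}
 F_1&=ef(1+abcd)+ac+bd,\\
 F_2&=e(ab+cd)+f(ad+bc).
 \end{aligned}
\end{equation}

\emph{Both factors vanish on flows.} The flows with no $2$-torsion value form an
irreducible variety, an open subset of $E_p^3$. Since $W$ vanishes there, so does
one of the factors. Adding the point $(0,0)$ around the triangle $a,b,f$
preserves this variety, and inverts those three weights. This substitution
carries $F_1$ to $F_2/(abf)$. So both factors vanish.

\emph{The possible differentials.} By Lemma~\ref{lem:generators} and
Proposition~\ref{prop:square}, the differential has two entries $A,B\in\cR$ with
$AB=W$. Each $F_i$ is linear in $e$, and its two coefficients are, up to
monomials, distinct irreducible binomials. The leading term of $F_i$ consists of
one or both of these terms, so it is irreducible. Hence $F_1$ and $F_2$ are
prime. For each choice of the two parameters $\alpha_e,\alpha_f$, we therefore
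have an alternative. Either one of $A,B$ is a unit, or $A,B$ are $F_1,F_2$ up to
order and units. In both cases the homology vanishes wherever $F_1\ne0$. It
remains to exclude the first case, by finding one set of weights, with the given
valuations, at which the homology is non-zero.

\emph{A point with non-zero homology.} Choose $e\ne f$ with the given valuations,
and put $w=\sqrt{ef}$. For generic $a\in\kk^\times$, the element
$b=(a+w)/(1+aw)$ has valuation zero, and
\[
 a+b=w(1+ab)\ne0.
\]
For this step only, define $p$ by $p^2=(e+f)(1+ab)^2/(ab)$. Then $p\ne0$, and the
roots of \eqref{eq:quadratic} are $e$ and $f$.

Take the planar theta graph with weights $a,b,f$. Rotate one vertex by a
half-turn, so that the edges $a$ and $b$ cross once, and fuse them at the
crossing. The result is the planar tetrahedron with $c=a$ and $d=b$, and the new
edge has weight $e$ or $f$. If it has weight $f$, then $F_1=abfp^2\ne0$ and the
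homology vanishes. So Proposition~\ref{prop:fusion} shows that the homology is
non-zero when it has weight $e$.
\end{proof}

\subsection{Exchange}

Let $\sigma$ be the planar tangle formed by an edge with two distinct endpoints
and its four legs. Choose labels with sum zero at both vertices. Let the inward
values on the legs be $g_1,g_2$ at one vertex and $g_3,g_4$ at the other, in
cyclic order. An \emph{exchange} replaces $\sigma$ by the other planar tree
$\tau$ on these legs, with inner edge labeled $g_2+g_3$. Since we may first
rotate either vertex by a half-turn, both of the new pairings of the legs can be
obtained in this way.

\begin{proposition}\label{prop:exchange}
An exchange between balanced webs changes neither $\delta$ nor $\fl$.
\end{proposition}

\begin{proof}
Each tangle carries exactly two flows, with boundary values
$\pm(g_1,\dots,g_4)$. This proves the claim about $\fl$. It also shows that the
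tetrahedron $\bar\sigma\tau$ carries a flow, so that $\dim\Hom(\sigma,\tau)=2$.

The web $\bar\sigma\sigma$ is $D$, so $\dim\End(\sigma)=2$. By
Lemma~\ref{lem:eta}, some element of $\End(\sigma)$ acts on $\Hom(\sigma,\tau)$
as a non-scalar. Choose $u$ that is not an eigenvector of it. Then
$m\mapsto um$ is an isomorphism $\End(\sigma)\to\Hom(\sigma,\tau)$. Its transpose
under the trace pairings is the map $w\mapsto wu$ from $\Hom(\tau,\sigma)$ to
$\End(\sigma)$. This map is therefore onto, and $wu=1$ for some $w$. So $\sigma$
is a summand of $\tau$. As $\dim\End(\tau)=2$ also, the two are isomorphic.
\end{proof}

\section{Proof of the main theorems}

\subsection{Two groups of labels}

To apply the relations, we must keep each new weight within the definition of a
weighted web. We do this by taking all labels in one of two groups
$G\subset E_p(\Lambda)$.

\emph{Case I.} For Theorem~\ref{thm:count}, we have $p\in\kk^\times$ and we take
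$G=E_p(\kk)$. All edges are traceless, and the only forbidden labels are the
$2$-torsion points. Given a web, let $G_0$ be the countable group generated by
its labels. Call $r\in G$ \emph{generic} if $2r\notin G_0$.

\emph{Case II.} For Theorem~\ref{thm:reps}, fix a rational
$\alpha_0\in(0,1/4)$. Put $s=1/4-\alpha_0$ and $p^2=t^{-s}$. The $j$-invariant
has valuation $-4s$. By Tate's theorem \cite{Tate},
\[
 E_p(\Lambda)\cong\Lambda^\times/q^{\Z},\qquad\val q=4s.
\]
The substitution $(x,y)=(p^2X,p^3Y)$ makes the left side of \eqref{eq:E} into
$Y^2+XY$, as in Tate's equation. In characteristic $2$, an isomorphism between
two Weierstrass equations with this left side fixes $X$. So the point
$u\in\Lambda^\times$ has
\[
 x(u)=p^2X(u),\qquad X(u)=\sum_{i\in\Z}\frac{q^iu}{(1+q^iu)^2}.
\]
An edge labeled $u$ has parameter $\alpha_0+\val X(u)$. Put $\omega=q^{1/4}$, and
let $G=U\times\langle\omega\rangle\cong U\times\Z/4$. For $u\in U$, the parameters
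are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 \text{label}&u&u\omega^{\pm1}&u\omega^2\\ \hline
 \text{parameter}&\alpha_0-2\val(1+u)&1/4&1/2-\alpha_0+2\val(1+u)
\end{array}
\end{equation}
The first two entries come from the term $i=0$ of the series. The third follows
from Lemma~\ref{lem:addition}, because $\omega^2$ has order two.

Call $u\omega^i$ \emph{odd} or \emph{even} according to the parity of $i$. Its
\emph{residue} is the image of $u$ in $\kk^\times$. The odd labels are the
traceless ones. So a vertex satisfies \eqref{eq:allowed} as soon as one of its
labels is odd. Any label with residue different from $1$ has parameter
$\alpha_0$, $1/4$ or $1/2-\alpha_0$. Call $r\in U\omega$ \emph{generic} if its
residue is not the residue of an element of $G_0$.

In both cases generic elements exist, and every element of $\pm r+G_0$ is then a
permitted label. We continue to write $G$ additively, except when using the
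coordinate $u$.

\subsection{Crossing changes}

\begin{proposition}\label{prop:crossing}
For a connected balanced web with labels in $G$, the number $\delta$ depends only
on the abstract weighted graph.
\end{proposition}

\begin{proof}
Any two embeddings of a graph are related by isotopies and crossing changes. A
crossing change inserts a full twist in two parallel arcs. Once the arcs are
fused, the twist can be undone by rotating a vertex. So the two webs have the same
$K_+$ and the same $K_-$. By Proposition~\ref{prop:fusion} they have the same
$\delta$, provided that both fusions are defined.

In general, let the two strands have labels $g$ and $g'$. In Case II, if just one
of these is odd, let it be $g'$. Choose a generic $r$, and insert a bigon with
labels $r$ and $g-r$ in the first strand. This does not change $\delta$. The
crossing change is now achieved by passing the second strand through both edges of
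the bigon. The new labels in the corresponding fusions are $g'\pm r$ and
$g'\pm(g-r)$, all of which are permitted. In Case II, $r$ is odd, and so is at
least one of $g'$ and $g-r$. So all the new vertices satisfy \eqref{eq:allowed}.
\end{proof}

A \emph{necklace} is a graph consisting of a cycle through all the vertices,
together with chords that join consecutive vertices of the cycle.

\begin{corollary}\label{cor:necklace}
If a balanced web with labels in $G$ is abstractly a necklace, then
$\delta=\fl$.
\end{corollary}

\begin{proof}
We may use the planar embedding as a ring of bigons. If one bigon has legs of
different weights, both sides vanish by Proposition~\ref{prop:bigon}. Otherwise
the same proposition lets us remove bigons until a theta graph remains.
\end{proof}

\subsection{Counting flows}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We are in Case I, and must show that $\delta(K)=\fl(K)$. Choose an edge that ends
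at a vertex, with label $g$. Insert a bigon with labels $r$ and $g-r$, where $r$ is
generic.

If $K$ is disconnected, fuse the edge labeled $r$ with an edge of another
component. Both fusions are defined and have fewer components. So by induction and
Proposition~\ref{prop:fusion}, it is enough to treat connected $K$.

The bigon is an oriented cycle $Z$ with the following property: its edges have
labels in $r+G_0$, all other edges have labels in $G_0$, and at each vertex of $Z$
the label on $Z$ changes by a label of the third edge. We shall make exchanges that
preserve this property. Each new edge will have its label in $r+G_0$, so
Proposition~\ref{prop:exchange} applies.

Suppose first that $Z$ misses a vertex. Then some edge joins $Z$ to a vertex off
$Z$. An exchange on this edge attaches the other two half-edges of that vertex
directly to $Z$, and lengthens $Z$ by one. Repeating this, we make $Z$ pass through
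all the vertices. The remaining edges are chords of $Z$.

Next, an exchange on an edge of $Z$ transposes two consecutive endpoints of chords.
By such transpositions we bring the two ends of each chord together. The graph is
now a necklace, and Corollary~\ref{cor:necklace} completes the proof.
\end{proof}

\subsection{Representations with prescribed angles}

\begin{proof}[Proof of Theorem~\ref{thm:reps}]
The space of representations is compact, and the hypothesis depends only on the
ordering of the $\alpha_e$. So we may assume that they are rational and less than
$1/4$. After adding a split theta graph with three equal parameters, we may assume
that $K$ has a vertex. Choose $\alpha_0$ with $\max\alpha_e<\alpha_0<1/4$, and work
in Case II.

\emph{A flow with the right valuations.} For each edge $e$, choose an oriented
cycle $Z_e$ as in the hypothesis. Choose elements $\lambda_e\in\kk$ that are
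linearly independent over $\F$, and put
\[
 u_e=1+\lambda_e\,t^{(\alpha_0-\alpha_e)/2}\in U.
\]
Let $\varphi$ be the product, over all $e$, of the flows sending $u_e$ around $Z_e$.
If $u_e$ contributes to an edge $e'$, then $\alpha_e\le\alpha_{e'}$. Equality holds
for at least one $e$, namely $e'$ itself. The $\lambda_e$ cannot cancel, so
\[
 \val\bigl(1+\varphi(e')\bigr)=(\alpha_0-\alpha_{e'})/2.
\]
By \eqref{eq:table}, the label $\varphi(e')$ has parameter $\alpha_{e'}$. Its residue
is $1$.

\emph{Truncating the vertices.} Form $K'$ by replacing each vertex $v$ of $K$ by a
small triangle. Extend $\varphi$ over the triangles, using elements of $U$ with
residue $1$. Then add the flow $c_v\omega$ around the triangle at $v$, where the
$c_v\in\kk^\times$ are distinct. The edges of the triangles are now odd, so $K'$ is a
balanced web carrying a flow. The original edges keep their parameters.

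It is enough to prove that $\delta(K')>0$. For then $K'$ has a flat connection, which
we can restrict to the complement of balls containing the triangles. This gives the
required representation of $\pi_1(S^3\setminus K)$.

\emph{Reduction to a necklace.} The flow on $K'$ has the following three properties.
\begin{enumerate}
\item The odd edges form disjoint oriented cycles passing through all the vertices,
and have values in $U\omega$.
\item The other edges, which we call chords, have values in $U$.
\item Odd edges on different cycles have different residues.
\end{enumerate}

If $K'$ is disconnected, fuse an odd edge with an even edge of another component.
Both fusions are defined, because the new edge is odd. The flow passes to one of the
two resulting webs, and by Proposition~\ref{prop:fusion} it suffices to show that this
web has $\delta>0$. The even edges have residue $1$, so properties (1)--(3) persist.
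We may therefore assume that the web is connected.

If there is more than one odd cycle, then some chord joins two different cycles. Let
their incoming and outgoing values at the ends of the chord be $g_1,g_1'$ and
$g_2,g_2'$. Make the exchange on this chord that pairs $g_1$ with $g_2'$, and $g_2$
with $g_1'$. The new chord has label $g_1-g_2'$. This lies in $U$, and by (3) its
residue is not $1$, so it is permitted. The two cycles have merged, and (1)--(3) still
hold. Continue until there is one odd cycle.

Finally, transpose endpoints of chords as in the previous proof. The new edges are
odd, so these exchanges are permitted too. We arrive at a necklace carrying a flow. By
Corollary~\ref{cor:necklace}, it has $\delta>0$.
\end{proof}

\section{Two limiting cases}

\subsection{Comparison with the undeformed homology}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Take all edges traceless, so that $\partial$ is a matrix of Laurent polynomials. On the
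locus $W=0$, the dimension of the homology is
$\dim C(K)-2\operatorname{rank}\partial$, which is upper semicontinuous in the Zariski
topology. Suppose that $T$ comes from a flow in $E_p$, with $p\ne0$. We can change the
sign of the flow on each of the $b_0$ components. So Theorem~\ref{thm:count} gives
\[
 \dim I(K;T)\ge2^{n/2-2+b_0}=2^{b_1-2}.
\]
It is therefore enough to show that $(1,\dots,1)$ lies in the closure of the set of such
$T$.

Let $p$ vary over $\kk$. The smooth points of the projective cubics \eqref{eq:E} form a
smooth group scheme over the affine line, with connected fibers. The flows in its fibers
form the $b_1$-fold fiber product, which is an irreducible variety. Let $V$ be the open
subset on which $x$ is finite and non-zero on every edge. Then $T=1/x$ is a morphism from
$V$ to the torus of weights, and the part of $V$ with $p\ne0$ is dense in $V$.

At $p=0$ the cubic is $y^2=x(x+1)^2$, with a cusp at $x=1$. Its group of smooth points is
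$(\kk,+)$, and the cusp is the point at infinity of this affine line. Since $K$ is
bridgeless and $\kk$ is infinite, there is a nowhere-zero flow $\varphi$ in $(\kk,+)$. The
flow $\lambda\varphi$ lies in $V$ for all but finitely many $\lambda$. As
$\lambda\to\infty$, its value on every edge tends to the cusp, and $T$ tends to
$(1,\dots,1)$. This proves the bound. It is attained by the theta graph with $b_1-2$ bigons
inserted, by Lemma~\ref{lem:generators}.

For the last assertion, apply the bound to the split union of $K$ and a theta graph. By
\cite[Section 2]{KMdef}, $\Jsharp(K)$ is the homology of this union, marked only near the
theta graph. Enlarging the marking to all of $S^3$ gives a covering of some components of
the space of connections, with group $H=H^1(S^3\setminus K;\F)$ \cite[Section 2.4]{KMweb}.
Pulling back a perturbation, we obtain our complex as a free module over $\F[H]$. Filter it
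by the powers of the augmentation ideal, which is nilpotent. Each graded piece is a sum of
copies of a direct summand of the complex for $\Jsharp(K)$. So if $\Jsharp(K)$ were zero, our
complex would be acyclic, contrary to the bound.
\end{proof}

\subsection{Small angles}\label{sec:small}

Fix numbers $\ell_e>0$. Suppose that $K$ has representations with
$\alpha_e=\varepsilon\ell_e$, for a sequence of values $\varepsilon\to0$. In a Wirtinger
presentation, each arc of an oriented edge $e$ is sent to $\exp(2\pi\varepsilon\mathbf x)$, for
some vector $\mathbf x\in\R^3$ of length $\ell_e$. Pass to a subsequence along which all these
vectors converge.

The relation at a crossing conjugates $\mathbf x$ by an element tending to $1$. So all the arcs
of one edge have the same limit. To first order in $\varepsilon$, the relation at a vertex says
that the three outward limits have sum zero. We obtain a flow in $\R^3$ whose value on $e$ has
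length $\ell_e$. By Theorem~\ref{thm:reps}, such a flow exists whenever each edge $e$ minimizes
$\ell$ on some cycle through $e$.

\begin{proof}[Proof of Corollary~\ref{cor:bridge}]
If $K$ is bridgeless, apply Theorem~\ref{thm:reps}. Conversely, representations for all small
$\alpha$ give a flow of unit vectors, and every flow vanishes on a bridge.
\end{proof}

\end{document}
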